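# A short proof of the Chan–Oi theorem on toral supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Oi characterized toral representations by their characters on very regular elements. They deduced that parahoric Deligne–Lusztig varieties realize the unramified 0-toral supercuspidal $L$-packets. We prove both results by computing the trace of one very regular element on one multiplicity space. The proof uses no estimate of character sums and none of the Adler–DeBacker–Spice character theory. It treats the parahoric subgroup and the $p$-adic group together.

## 1. Statements and context

### Setting

Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $\breve F$ be its completed maximal unramified extension, with Frobenius $\sigma$. Let $\mathbf G$ be a connected reductive $F$-group. As in [CO1], we assume that $p$ is odd, is not bad for $\mathbf G$, and does not divide $|\pi_1(\mathbf G_{\rm der})|\,|\pi_1(\widehat{\mathbf G}_{\rm der})|$.

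Let $\mathbf S$ be an unramified elliptic maximal torus, with splitting field $L$, root system $\Phi$ and associated point $x$ of the building. Write $G,S,Z$ for the $F$-points of $\mathbf G$, of $\mathbf S$ and of the centre. Write $G_t=G_{x,t}$ and $S_t=S\cap G_t$ for the Moy–Prasad subgroups. Then $S=ZS_0$. Haar measures on compact groups have mass one.

For $\gamma\in S$ and $\alpha\in\Phi$, let $\bar\alpha(\gamma)\in\overline{\mathbb F}_q^\times$ be the residue of the unit $\alpha(\gamma)$. Call $\gamma$ *very regular* if $\bar\alpha(\gamma)\ne1$ for all $\alpha$. The set $S_{\rm vreg}$ of such elements is stable under inversion and under multiplication by $ZS_{0+}$. The hypothesis "$q\gg0$" of [CO1] is precisely

$$\text{more than half of the elements of }S_0/S_{0+}\text{ are very regular.}\tag{$\star$}$$

Lemma 4 below shows that $(\star)$ holds for large $q$.

Let $\theta$ be a smooth character of $S$, and let $r_\alpha$ be the depth of the character $\theta\circ\mathrm{Nm}_{L/F}\circ\alpha^\vee$ of $L^\times$. We assume throughout that $\theta$ is *toral*, meaning that all $r_\alpha>0$. It is *0-toral of depth $r$* if it is trivial on $S_{r+}$ and all $r_\alpha=r$ (see [CO1, Remark 6.4]).

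Put
$$\Psi=\{\alpha\in\Phi:\ \mathfrak g_\alpha(\breve F)_{x,r_\alpha/2}\ne\mathfrak g_\alpha(\breve F)_{x,r_\alpha/2+}\},\qquad e=(-1)^{|\Psi/\sigma|}.$$
An orbit $O$ of $\langle\sigma\rangle\times\{\pm1\}$ on $\Psi$ consists of one $\sigma$-orbit (the *symmetric* case) or of two. Put $Q=q^{|O|/2}$, choose $\alpha\in O$, and set
$$\varepsilon_O(\gamma)=\begin{cases}\bar\alpha(\gamma)^{(Q+1)/2}&\text{if $O$ is symmetric,}\\ \bar\alpha(\gamma)^{(Q-1)/2}&\text{otherwise,}\end{cases}\qquad \varepsilon=\prod_O\varepsilon_O:S\to\{\pm1\}.$$
In the notation of [CO1], $\varepsilon=\varepsilon^{\rm ram}[\theta]$ and $e=(-1)^{r(\mathbf S,\theta)}$.

Yu's construction attaches to $(\mathbf S,\theta\varepsilon)$ an open subgroup $K\subset SG_{0+}$ and a representation $\rho$ of $K$. The associated supercuspidal representation is $\pi_{(\mathbf S,\theta\varepsilon)}=\operatorname{c-Ind}_K^G\rho$.

We write $\Theta_\pi$ for the character of $\pi$. For an irreducible representation of $G$ this is the Harish-Chandra character, a locally constant function on the regular semisimple set.

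### The theorems

**Theorem A.** *Assume $(\star)$. Let $H$ be one of $SG_{0+}$, $SG_0$, $G$, and put $W=N_H(\mathbf S)/S$. Up to isomorphism there is a unique irreducible smooth representation $\pi$ of $H$ such that, for some $c\in\mathbb C^\times$,*
$$\Theta_\pi(\gamma)=c\sum_{w\in W}\theta(w\gamma w^{-1})\qquad\text{for all }\gamma\in S_{\rm vreg}.\tag{1}$$
*It is $\operatorname{c-Ind}_K^H\rho$, and $c=e$.*

Now let $\theta$ be 0-toral of depth $r$. Regard $\mathbb G=\mathbf G(\breve F)_{x,0}/\mathbf G(\breve F)_{x,r+}$ as an algebraic group over $\overline{\mathbb F}_q$. Let $\mathbb U\subset\mathbb G$ come from the unipotent radical of a Borel subgroup over $\breve F$ containing $\mathbf S$. The group $G_0\times S_0$ acts by left and right multiplication on
$$X=\{g\in\mathbb G: g^{-1}\sigma(g)\in\mathbb U\}.$$
Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$ and put $R_\theta=\sum_i(-1)^iH^i_c(X,\overline{\mathbb Q}_\ell)[\theta]$. Extend it to $SG_0=ZG_0$ by letting $Z$ act through $\theta$.

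**Theorem B.** *Assume $(\star)$ and let $\theta$ be 0-toral. Then $eR_\theta\cong\operatorname{Ind}_K^{SG_0}\rho$. Consequently:*

1. *$\operatorname{c-Ind}_{SG_0}^G(eR_\theta)\cong\pi_{(\mathbf S,\theta\varepsilon)}$ is irreducible and supercuspidal.*
2. *As $(\mathbf S,\theta)$ runs over the $G$-conjugacy classes in a stable class, these representations form the $L$-packet of DeBacker–Spice. The sum of their characters is stable if $\operatorname{char}F=0$ and $p\ge(2+e_F)n_{\mathbf G}$. Here $e_F$ is the absolute ramification index and $n_{\mathbf G}$ is the least dimension of a faithful rational representation.*

### Previous proofs

The main results of [CO1] are Theorem A for $H=SG_0$ (Theorem 5.16 there) and Theorem B (Theorems 7.2, 8.2 and 8.3). The cases $H=SG_{0+}$ and $H=G$ are proved there separately (Theorems 5.12 and 9.1). For $H=G$, uniqueness is obtained among regular supercuspidal representations. The paper [CO2] obtains uniqueness among supercuspidal representations, for more general pairs $(\mathbf S,\theta)$ but under further hypotheses.

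The simplest later proof that I know is the Cauchy–Schwarz argument of [CO3, Theorem 3.2]. It also covers non-toral characters, but it does not recover Theorem A:

- It assumes $c=\pm1$.
- It prescribes the character on all very regular elements of $G_0$, not just those of $S$.
- It needs the proportion of elements that are not very regular to be less than $1/(2|W|)$, rather than $1/2$.

It also proves uniqueness only. Existence and Theorem B still require the character formula for Yu's representations, which [CO1, §4] extracts from [AS1, AS2, DS].

Liu and Nie [LN] proved Theorem B for every $q$, using Nie's decomposition and concentration theorems [Ni] together with [AS2, DS]. Takaya [Ta] obtains such comparisons by computing the cohomology explicitly.

### What is new

The contribution is the proof. From [CO1, §5] I keep the idea of pairing $\pi$ with $\rho$ and using the irreducibility of the representations induced from depth-zero twists of $\rho$. Separating Weyl conjugates on $S_{0+}$ goes back to Henniart [He]. There are three simplifications.

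- **Uniqueness follows from one identity.** On a single coset, the pairing of $\pi$ with $\rho$ is a trace on a multiplicity space: see (4). This device is familiar from the Glauberman correspondence [Gl]. It replaces the inclusion–exclusion argument and the Henniart lemma of [CO1], and the estimates of [CO3].
- **Existence is elementary.** A counting argument (Lemma 1) and a $2\times2$ determinant (Lemma 2) replace all use of normal approximations and of the character formulas in [AS1, AS2, DS].
- **One argument handles all three groups $H$.** For $H=G$ it gives more than [CO1], namely uniqueness among all irreducible smooth representations.

The whole proof is in §§3–4. Section 5 is a supplement. It removes $(\star)$ from Theorem B by a congruence, recovering the 0-toral case of [LN] without computing a cohomology group.

## 2. Quoted results

Besides standard Moy–Prasad theory we use the following results. All predate [CO1], and no result of [CO1, CO2, CO3] is used.

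**(Y1) Howe factorization** [Ka, Proposition 3.6.7]. Let $r_0<\dots<r_{d-1}$ be the values taken by the $r_\alpha$. There are twisted Levi subgroups $\mathbf S=\mathbf G^0\subset\dots\subset\mathbf G^d=\mathbf G$, where $\mathbf G^{i+1}$ has the roots with $r_\alpha\le r_i$. There are characters $\phi_i$ of $G^i$, and a character $\phi_{-1}$ of $S/S_{0+}$, with $\theta\varepsilon=\prod_{i=-1}^d\phi_i|_S$. For $0\le i<d$, the character $\phi_i$ is $\mathbf G^{i+1}$-generic of depth $r_i$. In particular, by condition GE2 of [Yu, §8], an element of $N_{G^{i+1}}(\mathbf S)$ that fixes $\phi_i|_{S_{r_i}}$ lies in $G^i$.

**(Y2) The definition of $\rho$** [Yu, §§4, 11]. We have $K=SJ$, where
$$J=S_{0+}\,G^1_{x,r_0/2}\cdots G^d_{x,r_{d-1}/2}\subset G_{0+}$$
is open and normal in $K$, and $K/J=S/S_{0+}$. By construction $\rho|_S=\theta\varepsilon\otimes\omega$. Here $\omega$ is the tensor product of the Weil representations of symplectic $\mathbb F_p$-spaces $V_0,\dots,V_{d-1}$ on which $S$ acts, and as $S$-modules
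$$\bigoplus_iV_i\cong\Big(\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha(\breve F)_{x,r_\alpha/2}\big/\mathfrak g_\alpha(\breve F)_{x,r_\alpha/2+}\Big)^{\sigma}.$$

**(Y3) Yu's theorem** ([Yu, Theorem 15.1], [Fi, Theorem 3.1]). For each character $\chi$ of $K/J$, the representation $\operatorname{c-Ind}_K^G(\rho\otimes\chi)$ is irreducible and supercuspidal. Indeed, $\rho\otimes\chi$ comes from the same Yu datum with $\phi_{-1}$ replaced by $\phi_{-1}\chi$.

**(W) The Weil character.** Let $g$ be a semisimple automorphism of a symplectic $\mathbb F_p$-space $V$, and put $2k=\dim V/V^g$. The trace of $g$ in the Weil representation is
$$|V^g|^{1/2}\left(\frac{(-1)^k\det(g-1\mid V/V^g)}{p}\right).$$
For $V^g=0$ see [Th, Theorem 1A and Remark 1.3]. The general case follows from $V=V^g\perp(g-1)V$ and multiplicativity in orthogonal sums [Gé].

**(CI) Chan–Ivanov** [CI, Theorems 1.1 and 1.2]. Let $\theta$ be 0-toral and $W=N_{G_0}(\mathbf S)/S_0$. Then $\langle R_\theta,R_\theta\rangle_{G_0}$ is the order of the stabilizer of $\theta|_{S_0}$ in $W$. For very regular $\gamma\in S_0$ we have $\Theta_{R_\theta}(\gamma)=\sum_{w\in W}\theta(w\gamma w^{-1})$.

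**(DS) Stability** [DS, Theorem 5.10]. The DeBacker–Spice packet is by definition the set of the $\pi_{(\mathbf S,\theta\varepsilon)}$ as $(\mathbf S,\theta)$ runs through a stable class. Under the hypotheses of Theorem B(2), its character sum is stable. As in [CO1], this serves only to deduce B(2) from B(1).

## 3. Three lemmas

The conclusions of these lemmas are essentially known; compare [CO1, §5.1], [LN, §3.3] and [Ka, Lemma 3.6.5]. We give direct proofs.

**Lemma 1.** *Let $\gamma\in S_{\rm vreg}$.*

*(a) If $g\in G_{0+}$, $n>0$ and $g\gamma g^{-1}\in SG_n$, then $g\in S_{0+}G_n$. In particular $N_K(\mathbf S)=S$.*

*(b) Every element of $\gamma J$ is $J$-conjugate to an element of $\gamma S_{0+}$. If $f$ is a locally constant function on $\gamma J$ invariant under $J$-conjugation, then*
$$\int_Jf(\gamma j)\,dj=\int_{S_{0+}}f(\gamma s)\,ds.$$

*(c) If $g\in G$ and $g\gamma g^{-1}\in K$, then $g\in J\,N_G(\mathbf S)$.*

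*Proof.* (a) For $t>0$, the Moy–Prasad isomorphism identifies $G_t/S_tG_{t+}$ with an $\mathbb F_q$-vector space on which the eigenvalues of $\gamma$ are among the $\bar\alpha(\gamma)$. So $\gamma$ fixes no nonzero vector in it.

Suppose $g\in G_tS_{0+}$ with $0<t<n$. After multiplying on the right by an element of $S_{0+}$, we may assume $g\in G_t$. Then
$$\gamma^{-1}g\gamma g^{-1}\in G_t\cap SG_n\subset S_tG_{t+}.$$
So $\gamma$ fixes the class of $g$, and hence $g\in S_tG_{t+}$. Induction over the finitely many jumps $t<n$ gives $g\in S_{0+}G_n$. If $g\in J$ normalizes $\mathbf S$, this holds for all $n$, so $g\in S_{0+}$.

(b) Take $n$ with $G_n\subset J$, and let bars denote images in $K/G_n$. Consider
$$\bar J/\bar S_{0+}\times\bar S_{0+}\longrightarrow\gamma\bar J,\qquad(j,s)\longmapsto j\gamma sj^{-1}.$$
Suppose $(j,s)$ and $(j',s')$ have the same image. Applying (a) to $\gamma s$ gives $j'^{-1}j\in\bar S_{0+}$, and then $s=s'$. So the map is injective, and it is bijective by counting. For $n$ large this gives the integral formula. It also shows that the compact set of $J$-conjugates of elements of $\gamma S_{0+}$ is dense in $\gamma J$, so it equals $\gamma J$.

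(c) Write $g\gamma g^{-1}\in\gamma'J$ with $\gamma'\in S$. The group $J$ acts trivially on the graded pieces of the Moy–Prasad filtration of $\mathfrak g_{x,0}/\mathfrak p_F\mathfrak g_{x,0}$. Hence $\operatorname{Ad}\gamma$ and $\operatorname{Ad}\gamma'$ have the same characteristic polynomial modulo $\mathfrak p_F$. Its root $1$ has multiplicity $\dim\mathbf S$, so $\gamma'$ is very regular. By (b) there is $j\in J$ with $(jg)\gamma(jg)^{-1}\in S$. Since $\mathbf S$ is the connected centralizer of $\gamma$, the element $jg$ normalizes $\mathbf S$. ∎

**Lemma 2.** *For $\gamma\in S$ put $\Psi_\gamma=\{\alpha\in\Psi:\bar\alpha(\gamma)=1\}$. Then*
$$e\,\Theta_\rho(\gamma)=(-1)^{|\Psi_\gamma/\sigma|}\,q^{|\Psi_\gamma|/2}\,\theta(\gamma).$$
*In particular $\Theta_\rho=e\theta$ on $S_{\rm vreg}$.*

*Proof.* The expression in (W) is multiplicative in direct sums, so we evaluate it on the summand of $\bigoplus V_i$ belonging to one orbit $O\ni\alpha$. Put $a=\bar\alpha(\gamma)$. If $O$ is symmetric, the summand is $\mathbb F_{Q^2}$, with $\gamma$ acting by $a$, and $a^Q=a^{-1}$. Otherwise it is $\mathbb F_Q\oplus\mathbb F_Q$, with $\gamma$ acting by $(a,a^{-1})$. In both cases it is a plane over $\mathbb F_Q$ on which $\gamma$ has eigenvalues $a$ and $a^{-1}$.

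If $a=1$, the summand contributes $Q$, and $\varepsilon_O(\gamma)=1$. If $a\neq1$, it contributes the Legendre symbol of $\mathrm{Nm}_{\mathbb F_Q/\mathbb F_p}(a+a^{-1}-2)$. Choosing $b\in\overline{\mathbb F}_q$ with $b^2=a$, this is
$$(a+a^{-1}-2)^{(Q-1)/2}=\frac{b^Q-b^{-Q}}{b-b^{-1}}.$$
For symmetric $O$ we have $b^Q=\varepsilon_O(\gamma)b^{-1}$, so the contribution is $-\varepsilon_O(\gamma)$. Otherwise $b^Q=\varepsilon_O(\gamma)b$, and it is $\varepsilon_O(\gamma)$. In both cases it equals $(-1)^{|O/\sigma|}\varepsilon_O(\gamma)$. Therefore
$$\Theta_\omega(\gamma)=\varepsilon(\gamma)\,(-1)^{|(\Psi\smallsetminus\Psi_\gamma)/\sigma|}\,q^{|\Psi_\gamma|/2}.$$
Now use $\rho|_S=\theta\varepsilon\otimes\omega$ and $\varepsilon^2=1$. ∎

**Lemma 3.** *The character $\theta|_{S_{0+}}$ has trivial stabilizer in $N_G(\mathbf S)/S$.*

*Proof.* On $S_{0+}$ we have $\theta=\prod_{i\ge0}\phi_i$. Suppose $g\in N_{G^{i+1}}(\mathbf S)$ fixes $\theta|_{S_{0+}}$. It fixes $\phi_k$ for $k>i$, and $\phi_k$ is trivial on $S_{r_i}$ for $k<i$. So $g$ fixes $\phi_i|_{S_{r_i}}$, and $g\in G^i$ by (Y1). Descending from $i=d-1$ gives $g\in G^0=S$. ∎

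## 4. Proofs of the theorems

### Proof of Theorem A

For a character $\chi$ of $K/J=S/S_{0+}$, put $\tau_\chi=\operatorname{c-Ind}_K^H(\rho\otimes\chi)$. It is irreducible by (Y3) and induction in stages.

**Existence.** Let $\gamma\in S_{\rm vreg}$. The character of an induced representation is given by
$$\Theta_{\tau_\chi}(h)=\sum_{g\in K\backslash H,\ ghg^{-1}\in K}\Theta_{\rho\otimes\chi}(ghg^{-1})\qquad(h\in\gamma J).$$
This is valid for $H=G$ too. Indeed, a test function supported in $\gamma J$ acts by a finite-rank operator, whose trace is the sum of the traces of its diagonal blocks indexed by $K\backslash H$. By Lemma 1(b) and (c), only the finitely many cosets in $KN_H(\mathbf S)J$ contribute.

For $h=\gamma$, Lemma 1(a) and (c) identify the index set with $W$. So Lemma 2 gives
$$\Theta_{\tau_\chi}(\gamma)=e\sum_{w\in W}(\theta\chi)(w\gamma w^{-1}).\tag{2}$$
Thus $\tau_1$ satisfies (1) with $c=e$.

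**The trace identity.** For an irreducible smooth representation $\pi$ of $H$ and $\gamma\in S_{\rm vreg}$, put
$$a_\pi(\gamma)=\int_{S_{0+}}\Theta_\pi(\gamma s)\,\theta(\gamma s)^{-1}\,ds.$$
By Lemma 3, this integral kills the terms with $w\ne1$ in (1) and (2). Hence
$$a_\pi(\gamma)=c\ \text{ if $\pi$ satisfies (1)},\qquad a_{\tau_\chi}(\gamma)=e\chi(\gamma).\tag{3}$$

Let $M(\pi)=\operatorname{Hom}_J(\rho,\pi)$. Since $\pi$ is admissible, this is a finite-dimensional representation of the abelian group $K/J$. Averaging over $J$ projects $\operatorname{Hom}_{\mathbb C}(\rho,\pi)$ onto it. So Lemma 1(b) and Lemma 2 give
$$\boxed{\ \operatorname{tr}\big(\gamma\mid M(\pi)\big)=\int_J\Theta_\pi(\gamma j)\,\Theta_\rho\big((\gamma j)^{-1}\big)\,dj=e\,a_\pi(\gamma).\ }\tag{4}$$
When $H=G$, the first equality is obtained by replacing $\pi$ with the finite-dimensional $K$-module $\pi^{G_n}$, where $G_n\subset J\cap\ker\rho$. Its character at $\gamma j$ is the average of $\Theta_\pi$ over $\gamma jG_n$. This set consists of regular semisimple elements by Lemma 1(b).

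**Uniqueness.** Let $\pi$ satisfy (1). By $(\star)$ there is a very regular $\gamma$. By (3) and (4) its trace on $M(\pi)$ is $ec\ne0$. So $M(\pi)\neq0$, and it contains a character $\chi$ of $K/J$. Thus
$$\operatorname{Hom}_H(\tau_\chi,\pi)=\operatorname{Hom}_K(\rho\otimes\chi,\pi)\ne0,$$
and $\pi\cong\tau_\chi$. Now (3) shows that $\chi=ec$ on all of $S_{\rm vreg}$.

By $(\star)$, one fibre of $\chi$ contains more than half of $S_0/S_{0+}$. So $\chi|_{S_0}=1$ and $c=e$. Since $S_{\rm vreg}$ is stable under $Z$, also $\chi|_Z=1$. Hence $\chi=1$ and $\pi\cong\tau_1$. ∎

### Proof of Theorem B

By (CI) and Lemma 3 we have $\langle R_\theta,R_\theta\rangle=1$. So $cR_\theta$ is an irreducible representation of $SG_0$ for some sign $c$. By (CI) it satisfies (1) on $S_{\rm vreg}\cap S_0$, and hence on $S_{\rm vreg}=Z(S_{\rm vreg}\cap S_0)$. Theorem A gives $c=e$ and $eR_\theta\cong\operatorname{Ind}_K^{SG_0}\rho$.

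Part (1) follows by induction in stages and (Y3). Condition $(\star)$ depends only on the torus and its set of roots, so it holds throughout the stable class. Part (2) therefore follows from part (1) and (DS). ∎

It remains to check that $(\star)$ is a largeness condition.

**Lemma 4.** *Let $C$ be the largest order of the torsion subgroup of $X^*(\mathbf S)/\mathbb Z\Phi'$ over all subsets $\Phi'\subset\Phi$. Then $(\star)$ holds if $q>2C|\Phi|+1$.*

*Proof.* We have $S_0/S_{0+}=\mathbb S(\mathbb F_q)$ for a torus $\mathbb S$ with character lattice $X^*(\mathbf S)$. The kernel of $\bar\alpha$ on this group is $D(\mathbb F_q)$, where $D=\bigcap_i\ker(\sigma^i\alpha)$, with its reduced structure, has at most $C$ components. By Lang's theorem, $D^\circ(\mathbb F_q)$ has index $|(\mathbb S/D^\circ)(\mathbb F_q)|\ge q-1$. So the proportion of elements that are not very regular is at most $C|\Phi|/(q-1)$. ∎

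**Remarks.**

1. If we assume only $S_{\rm vreg}\ne\varnothing$, the proof shows that the solutions of (1) are exactly the $\tau_\chi$ with $\chi$ constant on $S_{\rm vreg}$. Some hypothesis like $(\star)$ is needed for uniqueness. For $\mathrm{SL}_2$ and $q=3$, the group $S/S_{0+}$ is cyclic of order 4, and its quadratic character $\chi$ equals $-1$ on both very regular elements. Then $\tau_1$ and $\tau_\chi$ both satisfy (1), and they are distinct by (3).

2. In the isomorphism $eR_\theta\cong\operatorname{Ind}_K^{SG_0}\rho$, we used 0-torality only for the scalar product formula in (CI). Chan [Ch] has since proved that formula for elliptic tori without this restriction. With it, the same proof gives the isomorphism for all toral $\theta$.

## 5. Supplement: Theorem B for every $q$

**Proposition.** *Theorem B holds without $(\star)$.*

We pass to a Weil restriction of large prime degree and compare characters modulo that prime. For finite reductive groups, this method appears in work of Digne [Di] and Cotner [Co].

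We need one more quoted result [DL, Theorem 3.2 and Proposition 3.3]. Let $h$ be a finite-order automorphism of a variety $Y$ over $\overline{\mathbb F}_q$, with prime-to-$p$ part $h_s$ and $p$-part $h_u$. Its Lefschetz number $\mathcal L(h,Y)$ on compactly supported cohomology is an integer and equals $\mathcal L(h_u,Y^{h_s})$.

*Proof.* **Reformulation.** Here $J=S_{0+}G_{r/2}$. Put $J_+=S_{0+}G_{r/2+}$. Let $\hat\theta$ be Yu's extension of $\theta|_{S_{0+}}$ to $J_+/G_{r+}$, trivial in the root directions. By construction and the Stone–von Neumann theorem [Yu, §§4, 11], $\rho|_J$ is the unique irreducible representation of $J$ on which $J_+$ acts by $\hat\theta$. So the $\hat\theta$-isotypic part of $R_\theta$ is the virtual $K$-module $\rho\otimes M(R_\theta)$. Let $T$ be its character, and consider the assertion
$$T(\gamma)=e\,\Theta_\rho(\gamma)\qquad\text{for all }\gamma\in S_0.\tag{5}$$

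By Lemma 2, $\Theta_\rho$ has no zero on $S$. Also $Z$ acts trivially on $M(R_\theta)$. So (5) says that $M(eR_\theta)$ is the trivial character. In that case $\tau_1$ (for $H=SG_0$) has multiplicity one in $eR_\theta$. Since $\pm R_\theta$ is irreducible, (5) implies $eR_\theta\cong\tau_1$.

Moreover, (5) holds under $(\star)$. In that case $eR_\theta\cong\tau_1$, and the multiplicity of $\chi$ in $M(\tau_1)$ is $\dim\operatorname{Hom}(\tau_\chi,\tau_1)$. By §4, this is $1$ for $\chi=1$ and $0$ otherwise.

**Base change.** Let $m$ be a prime congruent to $1$ modulo $[L:F]\cdot|G_0/G_{r+}|$. In particular $m\ne p$. Let $E/F$ be unramified of degree $m$, and put
$$\mathbf G'=\operatorname{Res}_{E/F}\mathbf G_E,\qquad\mathbf S'=\operatorname{Res}_{E/F}\mathbf S_E,\qquad\theta'=\theta\circ\mathrm{Nm}_{E/F}.$$
We mark the objects attached to these data with a prime.

The hypotheses on $p$ are unchanged. The torus $\mathbf S'$ is elliptic because $\sigma^m=\sigma$ on $X^*(\mathbf S)$. The character $\theta'$ is 0-toral of depth $r$ because unramified norms are surjective on each higher unit group. For large $m$, Lemma 4 applied over $E$ shows that $\mathbf S'$ satisfies $(\star)$. So (5) holds for the primed data.

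Over $\breve F$ we have $\mathbf G'=\mathbf G^m$. The cyclic shift $\delta$ is an $F$-automorphism with fixed group $\mathbf G$. Taking $\mathbb U'=\mathbb U^m$ gives $X'^\delta=X$. Fix $\gamma\in S_0$. All congruences below are in the ring of algebraic integers.

**The algebraic side.** We have $\Psi'_\gamma=\Psi_\gamma\times\mathbb Z/m$. This set has as many Frobenius orbits as $\Psi_\gamma$, since $m$ is prime to $[L:F]$. Also $\theta'(\gamma)=\theta(\gamma)^m=\theta(\gamma)$. Lemma 2 and Fermat's little theorem give
$$e'\Theta_{\rho'}(\gamma)\equiv e\,\Theta_\rho(\gamma)\pmod m.$$

**The geometric side.** Put $A=J_+/G_{r+}\times S_0/S_{r+}$. Then
$$|A|\,T(\gamma)=\sum_{(j,s)\in A}\mathcal L\big((\gamma j,s),X\big)\,\hat\theta(j)^{-1}\theta(s)^{-1}.$$
In the corresponding sum for $|A'|\,T'(\gamma)$, the summand is $\delta$-invariant. So modulo $m$ only $A'^\delta$ contributes, and $|A'|\equiv|A'^\delta|$. Since $m\ne p$, taking $\delta$-fixed points commutes with quotients by pro-$p$ groups, and so $A'^\delta=A$. On $A$ we have $\hat\theta'=\hat\theta^m=\hat\theta$ and $\theta'=\theta$.

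For $(j,s)\in A$, the automorphism $h=(\gamma j,s)$ commutes with $\delta$ and has order prime to $m$. Hence
$$\mathcal L(h,X')\equiv\mathcal L(h\delta,X')=\mathcal L(h_u,X^{h_s})=\mathcal L(h,X)\pmod m.$$
The congruence holds because both sides are integers and the eigenvalues of $\delta$ are $m$-th roots of unity. The first equality uses $X'^{h_s\delta}=(X'^\delta)^{h_s}$. As $m\nmid|A|$, we conclude that $T'(\gamma)\equiv T(\gamma)\pmod m$.

**Conclusion.** By Dirichlet's theorem, the algebraic integer $T(\gamma)-e\Theta_\rho(\gamma)$ is divisible by infinitely many primes $m$. It is therefore zero, which proves (5). ∎
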